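# The closure of the Weingarten systems generated by the localized induction hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perline constructed Weingarten triply orthogonal systems from soliton curves of the localized induction hierarchy. We determine exactly which Weingarten systems are limits of his. Let the pseudospherical surfaces have Gauss curvature $-1$, and let $k$ be the curvature of their orthogonal trajectories. A system in Bianchi's normal form on a compact box is a $C^\infty$ limit of Perline's systems if and only if $k-1$ does not change sign. It is a limit of those generated by asymptotically straight solitons if and only if $k\ge1$, and the approximating systems can then be written in elementary functions.

## 1. Introduction

The triply orthogonal systems that contain a family of surfaces of one fixed negative Gauss curvature are named after Weingarten. We scale that curvature to $-1$. Classically, these systems depend on arbitrary functions of one variable and admit Bäcklund transformations [Bia], [Eis]. For their place in soliton theory, see [Rog-S].

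Perline [Per 2], building on [Per 1], obtained Weingarten systems from the *localized induction hierarchy* (LIH) of curve flows. A soliton curve of constant torsion is moved by two commuting combinations of LIH fields, one in its osculating plane and one along its binormal. Solitons of a given order yield a finite-dimensional family of systems. This leaves open how much of the classical class the construction reaches as the order grows.

Similar questions have been answered in other settings. Closed finite-gap curves are dense among closed space curves [Gri], [Kle-K]. Finite-gap solutions realize all finite jets of initial data for a class of equations containing KdV [Qua-S]. The closest result is due to Ganzha [Gan], who showed that iterated Ribaucour transformations realize all finite jets of the potential of a triply orthogonal system. Those transformations do not in general preserve the Weingarten condition.

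In this paper we find the closure of Perline's family in the $C^\infty$ topology. The family is not dense, and the only obstruction is a comparison of two curvatures. If $k$ is the curvature of the orthogonal trajectories, then a Weingarten system can be approximated precisely when $k\ge 1$ everywhere or $k\le1$ everywhere. Asymptotically straight solitons give exactly the first case. The approximation holds on the whole of any compact coordinate box, with no assumption of analyticity or smallness. When $k\neq1$ everywhere, one can also match any finite jet at a point.

The proof uses two known ideas. The first is the completeness of squared eigenfunctions [Bor], [Kau], which we prove here for three spectral problems simultaneously. The second is that motions spanning a dense subspace of each tangent space have dense orbits, as in the infinite-dimensional Chow theorems of [Hei-L] and [Kip-L].

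Sections 2–4 set up the structure equations, identify Perline's systems among their solutions, and describe the Bäcklund transformation. Section 5 contains the completeness result. The main theorem and examples are in Section 6.

## 2. LIH and Weingarten systems

The fields of LIH begin with $X_0=-T$ and $X_1=\kappa B$, and satisfy $X_j'=T\times X_{j+1}$ [Lan-P]. On a curve of torsion $1$, the *torsion independent* fields of [Per 1] are
$$A_0=-T,\qquad A_j=\sum_{l=0}^{j-1}\binom{j-1}{l}(-1)^lX_{j-l}\quad(j\ge1).$$
We allow the curvature $\kappa$ to have either sign. We write these fields in components relative to $(T,N,B)$, with standard basis $e_1,e_2,e_3$. For $j\ge1$ the components of $A_j$ are differential polynomials in $\kappa$ without constant term. The even fields are orthogonal to $e_3$, the odd fields are multiples of $e_3$, and the recursion becomes
$$A_j'+\kappa e_3\times A_j=e_1\times A_{j+1}.\tag{1}$$

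Let $Q=J_1\times J_2\times J_3$ be a compact box about the origin. By a *Weingarten system* we mean a smooth immersion $\gamma(x,y,t):Q\to\mathbb R^3$ such that:

- the surfaces $t=\text{const}$ have Gauss curvature $-1$;
- $x$ and $y$ are arclength along their asymptotic lines, and the $x$-lines have torsion $+1$;
- $\gamma_t$ is normal to these surfaces.

The coordinates $(x+y,\,x-y,\,t)$ are then triply orthogonal. This is Bianchi's normal form, and it is the form produced in [Per 2]. Every classical Weingarten system takes this form locally, provided its pseudospherical surfaces contain no piece of a surface of revolution [Eis, Ch. XIV]. We consider only systems in normal form.

Let $R=(T,N,B)$ be the frame with $T=\gamma_x$ and $B$ normal to the surfaces. Then $\gamma_y=RS$, where $S=(\cos\omega,-\sin\omega,0)$ and $\kappa=\omega_x$. The angular velocities of $R$ in the $x$ and $y$ directions have components $e_1+\kappa e_3$ and $-S$. Denote the one in the $t$ direction by $w/2$.

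Besides the complex bilinear Euclidean product $\langle\ ,\ \rangle$, we use the Lorentz product $(a,b)=a_1b_1+a_2b_2-a_3b_3$. We write $a\wedge b$ for $a\times b$ with the sign of its third component reversed. Equating mixed partial derivatives of $\gamma$ and $R$ gives $\gamma_t=-\frac12w_3B$ and
$$\omega_{xy}=\sin\omega,\qquad \omega_t=w_3,\qquad w_x=w\wedge(e_1+\kappa e_3),\qquad w_y=w\wedge S.\tag{2}$$
Conversely, a solution of (2) determines $\gamma$ up to a rigid motion, and $\gamma$ is an immersion where $w_3\sin\omega\ne0$. By a *solution* we mean any smooth solution of (2), immersed or not.

By (2), the classical first integral $\Phi=(w,w)$ depends only on $t$. Since $B_t=\frac12R(w\times e_3)$, the $t$-lines have curvature $k=\sqrt{w_1^2+w_2^2}/|w_3|$. Hence
$$\Phi(t)=w_3^2\,(k^2-1).\tag{3}$$

Comparing powers of $\lambda$ shows that (2) is the compatibility condition of
$$\xi_x=\xi\times U,\qquad \xi_y=\xi\times V,\qquad \xi_t=\xi\times W,\tag{4}$$
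where
$$U=\lambda e_1+\kappa e_3,\qquad V=-\frac S\lambda,\qquad W=\frac{(\lambda w_1,\lambda w_2,w_3)}{1+\lambda^2}.$$
We call solutions of (4) *parallel*. The residue of $W$ at $\lambda=i$ is $\hat w/2$, where $\hat w=(w_1,w_2,-iw_3)$.

The *datum* of a solution is the triple
$$d=(\kappa,\beta,c)=\big(\omega_x(\cdot,0,0),\ \omega(0,\cdot,0),\ w(0,0,\cdot)\big).$$
We need the following global form of the classical existence theorem.

**Proposition 1.** *Every smooth datum belongs to exactly one solution on $Q$, and the solution depends continuously on the datum in $C^\infty$. The $r$-jet of the datum at $0$ determines the $r$-jet of the solution at the origin.*

*Proof.* On the face $y=0$ we must solve $\kappa_t=w_2$, where $w$ is obtained from $c(t)$ by the $x$-equation in (2). This is an ordinary differential equation for $\kappa$ in each space $C^j(J_1)$. The $x$-equation gives $|w|\le e^{|x|}|c(t)|$ regardless of $\kappa$, and it bounds the $C^j$ norm of $w$ in terms of the $C^{j-1}$ norm of $\kappa$. By induction no norm blows up, so $\kappa$ exists for all $t\in J_3$. The equation $\omega_t=w_3$ on the face $x=0$ is solved in the same way.

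For each $t$, Picard iteration now solves the Goursat problem for $\omega_{xy}=\sin\omega$ on $J_1\times J_2$. The last two equations of (2) are then compatible and define $w$ on $Q$. Both $\omega_t$ and $w_3$ solve $u_{xy}=u\cos\omega$ with the same Goursat data, so they are equal.

Each step is unique and continuous in $C^\infty$. The statement about jets follows from (2) by induction on the order. ∎

## 3. Perline systems and their polynomial Killing fields

We call a Weingarten system a *Perline system* if there are constants $a_0,\dots,a_{n-1},a_n=1$ with two properties. First, every $x$-line is a soliton curve satisfying $\sum a_jA_{2j+1}=0$. Second, $\gamma_y$ and $\gamma_t$ are constant multiples of
$$\mathcal F=-\sum_{j=0}^na_jA_{2j}\qquad\text{and}\qquad \mathcal G=\sum_{j=0}^{n-1}\Big(\sum_{l=0}^{n-j-1}(-1)^la_{j+l+1}\Big)A_{2j+1},$$
respectively. These are the two fields of [Per 2], where $\mathcal F$ is divided by $a_0$.

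The system is *localized* if the curvature of its initial soliton curve, continued to all $x\in\mathbb R$, tends to $0$ at infinity with all its derivatives. In that case $\mathcal F/a_0$ is a unit vector [Per 1].

Generating series and polynomial Killing fields are standard tools for soliton curves and pseudospherical surfaces [Lan], [Mel-S]. We say that a solution is of *finite type* if it has a parallel field $\xi=\sum_{j=0}^{2n}\xi_j\lambda^j$ with real coefficients such that $\xi_{2n}=e_1$, the even coefficients are orthogonal to $e_3$, the odd coefficients are multiples of $e_3$, and
$$\xi(0)=\alpha S,\qquad \hat w=2\sigma\,\xi(i)\tag{5}$$
for nonzero real constants $\alpha$ and $\sigma$.

**Proposition 2.** *A Weingarten system is a Perline system if and only if it is of finite type. For such a system $\Phi$ is constant, and $\Phi\ge0$ if the system is localized.*

*Proof.* By (1), the formal series $\mathcal A=-\sum_{j\ge0}A_j(-\lambda)^{-j}$ solves the $x$-equation in (4). The coefficients of $\langle\mathcal A,\mathcal A\rangle$ are differential polynomials that are independent of $x$ for every $\kappa$. Setting $\kappa=0$ shows that $\langle\mathcal A,\mathcal A\rangle=1$.

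The leading coefficient of any Laurent series in $1/\lambda$ that solves the $x$-equation is an $x$-independent multiple of $e_1$. Subtracting leading terms repeatedly, we see that every such series has the form $b(\lambda)\mathcal A$, with $b$ independent of $x$.

Put $a(\lambda)=\sum a_j\lambda^{2j}$, and let $[a\mathcal A]_+$ be the polynomial part of $a\mathcal A$. Direct expansion gives three facts:

- the coefficient of $\lambda^{-1}$ in $a\mathcal A$ is $\sum a_jA_{2j+1}$;
- the value of $[a\mathcal A]_+$ at $0$ is $\mathcal F$;
- the $e_3$-part of $[a\mathcal A]_+$ at $i$ is $i\mathcal G$.

Suppose the system is of finite type. Then $\xi=b\mathcal A$, where $b^2=\langle\xi,\xi\rangle$ is even in $\lambda$ and independent of $x,y,t$. Let $a$ be the polynomial part of $b$. Since $b-a=O(\lambda^{-2})$, we get $\xi=[a\mathcal A]_+$ and $\sum a_jA_{2j+1}=0$. Now (5) gives $\gamma_y=\mathcal F/\alpha$ and $\gamma_t=\sigma\mathcal G$.

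Conversely, take a Perline system with $\gamma_y=\mathcal F/\alpha$ and $\gamma_t=\sigma\mathcal G$. Put $\xi=[a\mathcal A]_+$, so that $\xi=a\mathcal A+O(\lambda^{-2})$. The expression $\xi_x-\xi\times U$ is a polynomial and is $O(\lambda^{-1})$, so it vanishes. Also $\xi(0)=\alpha S$.

The difference $\hat w-2\sigma\xi(i)$ solves the $x$-equation at $\lambda=i$ and has third component zero. That equation forces the second component to vanish, and the first to be a constant whose product with $\kappa$ is zero. Since $\mathcal G\ne0$, the function $\kappa$ does not vanish identically on any $x$-line. This proves (5).

Let $\eta$ be either $\xi_y-\xi\times V$ or $\xi_t-\xi\times W$. By (5), $\eta$ is a polynomial, and by compatibility it solves the $x$-equation. If $\eta\neq0$, its leading coefficient is a multiple of $e_1$, so $\langle\eta,\xi\rangle$ has degree at least $2n$. But $2\langle\eta,\xi\rangle$ is a $y$- or $t$-derivative of $\langle\xi,\xi\rangle=a^2+O(\lambda^{2n-2})$, and $a$ has constant coefficients. Hence $\eta=0$ and $\xi$ is parallel.

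Finally, $\Phi=4\sigma^2\langle\xi(i),\xi(i)\rangle$ is constant. In the localized case $\xi\to a(\lambda)e_1$ as $x\to\infty$, so $\Phi=4\sigma^2a(i)^2\ge0$. ∎

We shall use two solutions of finite type, both defined on all of $\mathbb R^3$.

(a) *The straight line.* Take $\omega=0$, $w=e_1$ and $\xi=e_1$. Here $\Phi=1$.

(b) *A travelling wave.* Let $\Omega''=\sin\Omega$ with $\Omega(0)=0$ and $\Omega'(0)=1$. For $s=\pm1$ put
$$\omega=\Omega(x+y+st),\qquad w=s\,(1-\cos\omega,\ \sin\omega,\ \kappa),\qquad \xi=\lambda^2e_1+\lambda\kappa e_3+S.$$
Substitution verifies (2). The field $\xi$ is parallel because $\xi=\lambda(U-V)$ and $W=sU-s\lambda\xi/(1+\lambda^2)$. Moreover $\hat w=-s\,\xi(i)$. Here $\Phi=-1$, and $w_3$ has the sign of $s$.

## 4. Bäcklund transformations

We write the classical transformation as a gauge transformation, in the manner of [Ter-U]. At $\lambda=i\rho$, the field $(z_1,z_2,-iz_3)$ is parallel exactly when
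$$z_x=z\wedge(\rho e_1+\kappa e_3),\qquad z_y=\frac{z\wedge S}{\rho},\qquad z_t=\frac{z\wedge(\rho w_1,\rho w_2,w_3)}{1-\rho^2}.\tag{6}$$
Fix real numbers $\rho\ne0,\pm1$ and $\psi_0$. The solution with $z(0)=(-\sin\psi_0,\cos\psi_0,1)$ stays on the forward light cone. We can therefore write $z=h\,(-\sin\psi,\cos\psi,1)$ with $h>0$, $h(0)=1$ and $\psi(0)=\psi_0$.

With $m=(\cos\psi,\sin\psi,0)$ and $m^\perp=e_3\times m$, equations (6) become
$$\psi_x=-\kappa-\rho\sin\psi,\qquad \psi_y=-\frac{\sin(\omega+\psi)}\rho,\qquad \psi_t=\frac{\rho\langle w,m^\perp\rangle-w_3}{1-\rho^2},\tag{7}$$
$$h_x=\rho\,h\cos\psi,\qquad h_y=\frac{h\cos(\omega+\psi)}\rho,\qquad h_t=\frac{\rho\, h\langle w,m\rangle}{1-\rho^2}.\tag{8}$$
Define $\mathcal B_{\rho,\psi_0}(\omega,w)=(\tilde\omega,\tilde w)$ by
$$\tilde\omega=-\omega-2\psi,\qquad \tilde w=(w_1,w_2,-w_3)+2\rho\,m_t-2\psi_te_3.\tag{9}$$
In particular, $\tilde\kappa=\kappa+2\rho\sin\psi$.

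**Proposition 3.** *(i) The pair $(\tilde\omega,\tilde w)$ is a solution with the same $\Phi$. It is of finite type if $(\omega,w)$ is.*

*(ii) If all derivatives of $\kappa(\cdot,0,0)$, including the function itself, lie in $L^2(\mathbb R)$, then the same holds for $\tilde\kappa$.*

*(iii) The map $\mathcal E_\varepsilon=\mathcal B_{-\rho,\psi_0+\varepsilon}\circ\mathcal B_{\rho,\psi_0}$ is the identity for $\varepsilon=0$. Its $\varepsilon$-derivative there changes the datum by $-2Y$, where*
$$Y=\Big(\rho z_2\big|_{J_1},\ \ z_3\big|_{J_2},\ \ \partial_t(\rho z_1,\rho z_2,z_3)\big|_{J_3}\Big).\tag{10}$$

*Proof.* (i) Regard vectors as imaginary quaternions, with $i$ a commuting scalar, and put $g=\lambda+\rho m$. Comparing powers of $\lambda$ and using (7) and (9) gives
$$g\tilde U=Ug+2g_x,\qquad g\tilde V=Vg+2g_y,\qquad g\tilde W=Wg+2g_t.\tag{11}$$
Thus the new system (4) is compatible, and $\xi\mapsto g^{-1}\xi g$ carries parallel fields to parallel fields. The residue of (11) at $\lambda=i$ shows that $\hat w$ is replaced by $g(i)^{-1}\hat w\,g(i)$, so $\Phi$ is unchanged. The term in $\lambda^{-1}$ shows that $\tilde S=m^{-1}Sm$.

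For a solution of finite type, put
$$\tilde\xi=(\lambda-\rho m)\,\xi\,(\lambda+\rho m)=(\lambda^2+\rho^2)\,g^{-1}\xi g.$$
This is a real parallel polynomial with leading coefficient $e_1$. The parity condition reads $\xi(-\lambda)=-e_3\xi(\lambda)e_3^{-1}$. Both factors $\lambda\pm\rho m$ obey the same rule, so $\tilde\xi$ does too. Condition (5) holds with constants $\rho^2\alpha$ and $\sigma/(\rho^2-1)$.

(ii) By (7), $\rho\sin^2\psi=(\cos\psi)_x-\kappa\sin\psi$. On every bounded interval this gives
$$|\rho|\,\|\sin\psi\|_2^2\le2+\|\kappa\|_2\|\sin\psi\|_2.$$
Hence $\sin\psi\in L^2(\mathbb R)$. Differentiating (7) repeatedly gives the same for its derivatives.

(iii) Substitution shows that $\psi$ also solves (7) for $(\tilde\omega,\tilde w)$ with $-\rho$ in place of $\rho$, and that (9) then returns $(\omega,w)$. The linearization of this second system (7) at $\psi$ is (8). So the derivative of its solution with respect to the initial value is $h$. Differentiating (9) gives
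$$\delta\omega=-2h,\qquad \delta w=-2\rho\,(hm^\perp)_t-2h_te_3.$$
Since $h=z_3$ and $h_x=\rho z_2$, this is (10). ∎

By (11) and Sym's formula [Sym], the transformed frame and map are, up to a rigid motion,
$$\tilde Ru=R\big(g(1)\,u\,g(1)^{-1}\big),\qquad \tilde\gamma=\gamma-\frac{2\rho}{1+\rho^2}\,Rm.\tag{12}$$

## 5. Variations associated to Bäcklund transformations

Fix an integer $p\ge2$, a constant $\Phi\ne0$, and a connected component $\Sigma$ of the quadric $(c,c)=\Phi$ in $\mathbb R^3$. Consider the Hilbert manifold of data of Sobolev class $H^p$,
$$\mathcal M=H^p(J_1)\times H^p(J_2)\times H^p(J_3;\Sigma).$$
On each coordinate axis, (6)–(9) involve only the datum. They therefore define $\mathcal B_{\rho,\psi_0}$ on data of class $H^p$, with $\psi$ of class $H^{p+1}$ on each axis. Solutions of linear ordinary differential equations depend analytically on their coefficients, so $\mathcal E_\varepsilon d$ is smooth in $(\varepsilon,d)$. It stays in $\mathcal M$ because $\mathcal E_0$ is the identity. The computation of (10) takes place on the axes and remains valid.

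We show that the vectors (10) span a dense subspace. One lemma serves for all three axes.

**Lemma.** *Let $J$ be a compact interval containing $0$, and let $v\in H^p(J;\mathbb C^3)$ have $(v,v)$ equal to a nonzero constant. Let $q_\zeta\in H^p(J;\mathbb C^3)$ and the continuous linear functionals $\ell_\zeta$ on $H^p(J;\mathbb C^3)$ be holomorphic in $\zeta$ near and at $\infty$. Put*
$$D_\zeta z=z'-z\wedge(\zeta v+q_\zeta).$$
*Suppose that $\ell_\zeta$ vanishes on $\ker D_\zeta$, and that $\ell_\infty(fv)=0$ for all scalar $f\in H^p$. Then the functional $\Lambda_\zeta$ on $H^{p-1}$ defined by $\Lambda_\zeta D_\zeta=\ell_\zeta$ tends to $0$ as $\zeta\to\infty$.*

*Proof.* We have $\Lambda_\zeta(u)=\ell_\zeta(z)$ for any solution of $D_\zeta z=u$. Choosing $z(0)=0$ shows that $\Lambda_\zeta$ is holomorphic for large $\zeta$. A different choice of $z$ will bound its growth.

The map $z\mapsto z\wedge v$ has eigenvalues $0$ and $\pm\mu$, where $\mu^2=(v,v)$. Transport an eigenbasis along $J$ by the skew equation
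$$e'=\frac{(e,v)v'-(e,v')v}{(v,v)}.$$
This gives a $C^1$ eigenbasis $v_+,v,v_-$. In it, the equation $D_\zeta z=u$ reads
$$z_\pm'=\pm\mu\zeta z_\pm+O(|z|+|u|),\qquad z_0'=O(|z_+|+|z_-|+|u|).$$
The $O$-terms are linear, with coefficients bounded uniformly for large $\zeta$. The last one does not involve $z_0$, because $(v',v)=(v\wedge q_\zeta,v)=0$.

Suppose $|\mathrm{Re}\,\mu\zeta|\ge L$. Require $z_0(0)=0$, and require each of $z_\pm$ to vanish at the endpoint from which its exponential decays. The integral operators for $z_\pm$ then have sup norm at most $1/L$. After $z_0$ is eliminated, the system is a contraction once $L$ is large. This gives a solution with $\|z\|_\infty\le C\|u\|_\infty$.

If instead $|\mathrm{Re}\,\mu\zeta|\le L$, Gronwall's inequality gives a bound of the same form for the solution with $z(0)=0$. In both cases, differentiating the equation yields $\|z\|_{H^p}\le C|\zeta|^p\|u\|_{H^{p-1}}$.

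So $\Lambda_\zeta$ has at most a pole at $\infty$. Write $\Lambda_\zeta=\sum_{j\le r}\Lambda_j\zeta^j$, and suppose that $r\ge0$ and $\Lambda_r\ne0$. The coefficient of $\zeta^{r+1}$ in $\Lambda_\zeta D_\zeta z=\ell_\zeta(z)$ gives $\Lambda_r(z\wedge v)=0$ for $z\in H^p$, and by density for $z\in H^{p-1}$. Thus $\Lambda_r$ annihilates every $u\in H^{p-1}$ with $(u,v)=0$.

The coefficient of $\zeta^r$, evaluated at $z=fv$, gives
$$\Lambda_r\big(f'v+f\,(v'-v\wedge q_\infty)\big)=0.$$
The second summand is Lorentz orthogonal to $v$, and $f'$ is an arbitrary element of $H^{p-1}$. Hence $\Lambda_r=0$, a contradiction. ∎

**Proposition 4.** *At every $d\in\mathcal M$, the vectors $Y$ of (10), for all admissible $\rho$ and $\psi_0$, span a dense subspace of $T_d\mathcal M$.*

*Proof.* The tangent space is $H^p(J_1)\times H^p(J_2)\times\{u\in H^p(J_3;\mathbb R^3):(u,c)=0\}$. Let $(\ell^1,\ell^2,\ell^3)$ be a continuous functional on it that annihilates every $Y$. Extend $\ell^3$ continuously to $H^p(J_3;\mathbb R^3)$, and complexify.

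The initial vectors $(-\sin\psi_0,\cos\psi_0,1)$ span $\mathbb C^3$. So for every fixed $z(0)\in\mathbb C^3$ we have $\phi_1+\phi_2+\phi_3=0$, where
$$\phi_1(\rho)=\rho\,\ell^1(z_2),\qquad \phi_2(\rho)=\ell^2(z_3),\qquad \phi_3(\rho)=\frac{\rho}{1-\rho^2}\,\ell^3(P_\rho z),$$
$$P_\rho z=(c_3z_2-\rho c_2z_3,\ \ \rho c_1z_3-c_3z_1,\ \ c_1z_2-c_2z_1).$$
The formula for $\phi_3$ comes from the $t$-equation in (6).

On the Riemann sphere, $\phi_1$ is holomorphic except at $\infty$, $\phi_2$ except at $0$, and $\phi_3$ except at $\pm1$. These singular sets are disjoint and the sum is zero. All singularities are therefore removable, and each $\phi_j$ is constant. Since $\phi_1(0)=\phi_3(0)=0$, all three vanish identically. We can now treat the axes separately.

On $J_1$, apply the Lemma with $\zeta=\rho$, $v=e_1$, $q_\zeta=\kappa e_3$ and $\ell_\zeta(z)=\ell^1(z_2)$. The functional $\Lambda_\zeta$ is entire and tends to $0$, so it vanishes. Hence $\ell^1=0$.

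On $J_2$, take $\zeta=1/\rho$, $v=S$, $q_\zeta=0$ and $\ell_\zeta(z)=\ell^2(z_3)$. The same argument gives $\ell^2=0$.

On $J_3$, let $D_\rho$ be the operator of the $t$-equation in (6), and define $\Lambda_\rho$ by $\Lambda_\rho D_\rho=\ell^3P_\rho$. This is holomorphic for $\rho\ne\pm1$. It is $O(|\rho|)$ at infinity, because $D_\rho$ is holomorphic there and $P_\rho$ is linear in $\rho$.

Near $\rho=\pm1$, apply the Lemma with $\zeta=1/(1-\rho^2)$ and $v=(\pm c_1,\pm c_2,c_3)$. Its hypotheses hold because $(v,v)=\Phi\ne0$ and $P_{\pm1}v=0$. Thus $\Lambda_\rho$ extends holomorphically to $\rho=\pm1$ and vanishes there. It is a polynomial of degree at most one with two zeros, so it is zero.

In particular $\ell^3P_1=0$. But $P_1z=z\wedge c$, and these vectors exhaust the third factor of $T_d\mathcal M$. ∎

**Proposition 5.** *Let $d_0,d\in\mathcal M$ be smooth and let $r\ge0$. Then $d$ is a $C^\infty$ limit of data that are obtained from $d_0$ by finitely many Bäcklund transformations and have the same $r$-jet at $0$ as $d$.*

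*Proof.* Let $\mathcal O$ be the set of data obtained from $d_0$ by finitely many maps $\mathcal E_\varepsilon$, with arbitrary $\rho,\psi_0,\varepsilon$. Its elements are smooth. Its closure $\overline{\mathcal O}$ in $\mathcal M$ is invariant under these maps, since they are continuous.

The universal covering $\mathbb R^2\to\Sigma$ induces a surjective local diffeomorphism $\Pi$ from the Hilbert space
$$\mathcal H=H^p(J_1)\times H^p(J_2)\times H^p(J_3;\mathbb R^2)$$
onto $\mathcal M$. Put $\mathcal C=\Pi^{-1}(\overline{\mathcal O})$, and suppose that $\mathcal C\ne\mathcal H$.

For a nonempty closed subset of a Hilbert space, the points having a nearest point in that subset are dense [Ste], [Ede]. So some $u\notin\mathcal C$ has a nearest point $u_*\in\mathcal C$. Each curve $\varepsilon\mapsto\mathcal E_\varepsilon\Pi(u_*)$ lifts to a differentiable curve in $\mathcal C$ through $u_*$, defined for both signs of $\varepsilon$. Its velocity must be orthogonal to $u-u_*\neq0$. This contradicts Proposition 4, and so $\overline{\mathcal O}=\mathcal M$.

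Now take $p>r+1$. The map $\Theta$ that sends a datum to its $r$-jet at $0$ is a submersion from $\mathcal M$ to a manifold of finite dimension $M$. By Proposition 4, there are families $\mathcal E^1,\dots,\mathcal E^M$ whose velocities at $d$ are mapped by $d\Theta$ to a basis. For $d'$ near $d$, the implicit function theorem solves
$$\Theta\big(\mathcal E^1_{\varepsilon_1}\cdots\mathcal E^M_{\varepsilon_M}d'\big)=\Theta(d),$$
with $\varepsilon_j\to0$ as $d'\to d$. Taking $d'\in\mathcal O$ gives elements of $\mathcal O$ that have the required jet and are arbitrarily close to $d$ in $H^p$. A diagonal sequence with $p\to\infty$ completes the proof. ∎

## 6. The closure of the Perline systems

The parameter $t$ only labels the pseudospherical surfaces. We therefore call $\gamma$ a *limit* of systems $\gamma_\nu$ if $\gamma_\nu(x,y,\theta_\nu(t))\to\gamma$ in $C^\infty(Q)$ for some smooth changes of parameter $\theta_\nu$ fixing $0$.

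**Theorem.** *Let $\gamma$ be a Weingarten system on $Q$, and let $k$ be the curvature of its orthogonal trajectories.*

*(i) $\gamma$ is a limit of Perline systems if and only if $k\ge1$ throughout $Q$ or $k\le1$ throughout $Q$.*

*(ii) $\gamma$ is a limit of localized Perline systems if and only if $k\ge1$ throughout $Q$. In that case each $\gamma_\nu$ can be taken, up to a rigid motion, to be $(x+y)e_1$ plus a rational function of $\cos(x-y+t/2)$, $\sin(x-y+t/2)$ and finitely many exponentials of real linear forms.*

*(iii) Suppose $k\ne1$ everywhere, and let $r\ge0$. Then the reparametrized Perline systems in (i) can be chosen with the same $r$-jet as $\gamma$ at the origin. They can also be chosen localized if $k>1$.*

*Proof.* By Proposition 2 and (3), a Perline system has $k\ge1$ everywhere or $k\le1$ everywhere, and a localized one has $k\ge1$. The function $k$ is unaffected by a change of $t$ and is continuous under $C^2$ convergence of immersions. Passing to a subsequence proves the necessity in (i) and (ii).

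For sufficiency, suppose first that $k\ne1$ everywhere, so that $\Phi$ never vanishes. Replace $t$ by $\int_0^t|\Phi|^{1/2}\,dt$. This divides $w$ by $|\Phi|^{1/2}$ and makes $\Phi\equiv\pm1$.

If $\Phi=1$, the quadric is connected, and we let $d_0$ be the datum of solution (a) of Section 3. If $\Phi=-1$, we use solution (b), with $s$ chosen so that its datum lies on the same sheet as that of $\gamma$.

Propositions 5 and 1 give Bäcklund transforms of this solution that converge to $(\omega,w)$ in $C^\infty(Q)$ and have the same $r$-jet at the origin. Integrate them with the initial position and frame of $\gamma$. The resulting maps converge to $\gamma$ and share its $r$-jet, and all but finitely many are immersions. By Propositions 3(i) and 2 they are Perline systems. When $\Phi=1$ they are localized, by Proposition 3(ii). This proves (iii), and also the approximation statements in (i) and (ii) for strict inequalities.

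Next suppose only that $k\ge1$, so that $\Phi\ge0$. The function $c_3$ never vanishes, since $\gamma$ is an immersion. Replacing $c_3$ by $(1-\delta)c_3$, with $\delta>0$ small, makes $\Phi$ strictly positive. By Proposition 1, the corresponding maps are Weingarten systems that converge to $\gamma$ as $\delta\to0$. The previous case applies to each of them, and we take a diagonal sequence. If $k\le1$, we use $(1+\delta)c_3$ instead.

It remains to prove the formula in (ii). Each approximating system comes from the straight line by transformations with parameters $\rho_1,\dots,\rho_n$. After an arbitrarily small perturbation, the numbers $\rho_j^2$ are distinct.

For the straight line, the solutions of (6) at $\rho_j$ are linear combinations of $1$ and $E_j^{\pm1}$, where
$$E_j=\exp\Big(\rho_jx+\frac y{\rho_j}+\frac{\rho_jt}{1-\rho_j^2}\Big).$$
Conjugation by $g_1\cdots g_{j-1}$, which is invertible at $\lambda=i\rho_j$, gives the parallel fields needed at step $j$. By induction, $m_j$ is rational in $E_1,\dots,E_j$. For the straight line, $\gamma=(x+y)e_1$ and $R$ is the rotation about $e_1$ through the angle $x-y+t/2$. The claim now follows from (12). ∎

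All the cases of the theorem occur. Take the datum
$$\kappa=0,\qquad \beta=\pi/2,\qquad c(t)=(b(t),0,1).$$
By Proposition 1 it defines a Weingarten system on a small box, with $\Phi=b^2-1$.

- For $b=2$, the system is a limit of elementary localized Perline systems.
- For $b=0$, it is a limit of Perline systems, but not of localized ones.
- For $b=1+t$, it is not a limit of Perline systems on any box about the origin. On a fixed box, the same is true of every Weingarten system sufficiently close to it in $C^2$.

In the one-soliton example of [Per 2] with $\tau_0=1$, the orthogonal trajectories lie on spheres of radius at most $1$, so $k\ge1$. The theorem shows that this inequality holds for localized solitons of every order, and that it is the only restriction on their limits. Our argument gives no estimate of the soliton order needed for a prescribed accuracy.
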